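\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathtools,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathcal{K}}
\newcommand\OO{\mathcal{O}}
\newcommand\RR{\mathcal{R}}
\newcommand\TT{\mathcal{T}}
\newcommand\mm{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rk{\operatorname{rk}}
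\newcommand\re{\operatorname{Re}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}

\begin{document}

\title{Cooling and K-theory of C$^*$-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crystal $A_c$ of a C$^*$-algebra $A$ with an almost periodic dynamics was introduced by Laca, Neshveyev and Yamashita in response to a question of Connes: can a thermodynamical system be cooled down without losing its topology? We describe what cooling does to K-theory. To every almost periodic system we attach a module $M$ over a ring of exponential polynomials in the inverse temperature $\beta$. Its derived fibres at $\beta=0$ and $\beta=\infty$ compute $K_*(A)$ and $K_*(A_c)$, and KMS$_\beta$-states define functionals on its fibre at $\beta$. If $M$ is finitely presented near both ends, then $A$ and $A_c$ have the same Euler characteristic. There is no other relation between the ranks, since every countable graded $\Z[t]$-module arises from a periodic dynamics on a Kirchberg algebra. We then tie the size of $M$ to phase transitions. For gapped systems with finitely many phases and separated $M$, the K-groups of $A$ and $A_c$ are isomorphic if the low temperature expansions extend boundedly to $\re\beta>0$. For periodic dynamics a meromorphic continuation that is regular at $\beta=0$ already gives a rational isomorphism. Conversely, if $M$ is finitely generated and the vacuum is isolated, then the partition functions are quotients of exponential polynomials, and outside a finite set of temperatures all KMS-states are induced from the crystal.
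\end{abstract}

\maketitle

\section{Introduction}

For many C$^*$-algebras with a time evolution, two seemingly unrelated computations end in the same place. The K-theory of a Pimsner--Toeplitz algebra is that of its coefficient algebra~\cite{Pim}, and its KMS-states are parametrized by traces on that algebra~\cite{LN}. For the $ax+b$ semigroup of a ring of integers, one finite sum of group C$^*$-algebras carries both the low temperature equilibrium states~\cite{CDL} and the K-theory~\cite{CEL}. This led Connes to ask, as reported in~\cite{LNY}, whether cooling a system $(A,\sigma)$ produces a more classical algebra that remembers the topology of $A$.

Laca, Neshveyev and Yamashita~\cite{LNY} found the natural candidate for almost periodic $\sigma$. It is the \emph{crystal} $A_c$, whose states are the ground states of $\sigma$ and whose traces, under growth assumptions, induce all KMS$_\beta$-states for large $\beta$. Crystals of Fell bundle algebras have since been computed by Hossain~\cite{Hos}. The results of~\cite{LNY} on K-theory are less complete. The groups $K_*(A)$ and $K_*(A_c)$ are shown there to be rationally isomorphic for certain semi-saturated circle actions, and isomorphic for certain inverse semigroups. On the other hand, no natural map between them is the identity for trivial dynamics, and $K_0(A)$ can have arbitrarily large rank while $A_c=\C$. The general relation between the two groups is left open, and so is the location of phase transitions.

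In this work we show that both problems concern the same object. For an arbitrary almost periodic system we construct a graded module $M$, the \emph{cooling module}, over the ring of integral combinations of the functions $e^{-\beta\lambda}$, where $\lambda\ge0$ runs through the frequency group. The K-groups of $A$ and $A_c$ are computed by the derived fibres of $M$ at $\beta=0$ and $\beta=\infty$, and every KMS$_\beta$-state gives a functional on the fibre at $\beta$ (Theorem~\ref{thm:fibres}). Thus K-theory and equilibrium states are values of one family at different temperatures. In the examples behind Connes' question this family is constant (Proposition~\ref{prop:Toeplitz} and Example~\ref{ex:inverse}).

The first part of the paper (Section~\ref{sec:ends}) compares the two ends of the family. If $M\otimes\Q$ is finitely presented locally at both ends, then
\[
\rk K_0(A)-\rk K_1(A)=\rk K_0(A_c)-\rk K_1(A_c)
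\]
(Theorem~\ref{thm:Euler}). No assumption is made on the frequency group or on the spectral subspaces. This is the exact extent of the phenomenon: every countable graded $\Z[t]$-module is the cooling module of a periodic dynamics on a Kirchberg algebra (Theorem~\ref{thm:range}). Hence under the finiteness assumption the ranks satisfy no further relation, and without it the groups $K_*(A)$ and $K_*(A_c)$ are completely independent.

In the second part (Section~\ref{sec:analytic}) we derive finiteness from thermodynamics. The principle is that \emph{cooling preserves K-theory unless it meets a phase transition}, where, as in the theory of Lee, Yang and Fisher~\cite{Fis}, singularities at complex temperatures are counted. We prove it for gapped systems with finitely many phases and separated cooling module. The KMS-states of such a system, evaluated on K-theory, have low temperature expansions with \emph{integer} coefficients (Proposition~\ref{prop:expansion}), and integrality makes analytic continuation very rigid. Bounded continuation to $\re\beta>0$ forces $M$ to be free, so that $K_*(A)\cong K_*(A_c)$ (Theorem~\ref{thm:bounded}). For periodic dynamics, meromorphic continuation that is regular at $\beta=0$ forces the expansions to be rational, and the K-groups are rationally isomorphic (Theorem~\ref{thm:meromorphic}). For a unique ground state and subexponential growth we get a dichotomy: either the K-groups are rationally isomorphic, or the line $\re\beta=0$ is a natural boundary for the Gibbs state (Corollary~\ref{cor:dichotomy}). The counterexample in~\cite{LNY} is of the second kind.

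In Section~\ref{sec:transitions} we go in the opposite direction. If $M$ is finitely generated and the vacuum projection belongs to $A$, then the partition functions are quotients of exponential polynomials, there are only finitely many phase transitions, and at all other temperatures, however high, every KMS-state is induced from the crystal (Theorem~\ref{thm:transitions}). Such statements were known for particular classes, notably finite graphs~\cite{HLRS} and quasi-lattice ordered monoids~\cite{BLRS}.

Several of our tools have a history. The control of KMS-states and ground states through the $\Z[t,t^{-1}]$-module $K_0(A\rtimes\T)$ goes back to Bratteli, Elliott, Herman and Kishimoto~\cite{BEH,BEK}; see also~\cite{CNNR,Eme}. The filtration of $A\rtimes\T$ underlying $M$ appears for gauge actions in~\cite{Kum}, and the idea of comparing two fibres of a $\Q[t]$-module is taken from the proof of \cite[Theorem~4.3]{LNY}. An algebraic counterpart of the crystal is the B-algebra of~\cite{BLPW}, which has been studied through families of twisted traces in~\cite{ES,KMP}. For lattice systems, asymptotic low temperature expansions are classical~\cite{Sla}.

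One limitation should be stressed. The separation hypothesis in Section~\ref{sec:analytic} is K-theoretic rather than thermodynamic. It cannot be replaced by any condition on equilibrium states (Remark~\ref{rem:invisible}), and without it our criteria describe only the part of $M$ that these states detect.

\section{The cooling module}

\subsection{Definition and fibres}
Throughout, $A$ is a separable C$^*$-algebra with an almost periodic dynamics $\sigma$, so the spaces $A_\lambda=\{a:\sigma_s(a)=e^{i\lambda s}a\text{ for all }s\}$ span a dense subspace. Following~\cite{LNY}, put
\[
I_\lambda=\overline{A_\lambda A_\lambda^*},\qquad I=\overline{\textstyle\sum_{\lambda>0}I_\lambda},\qquad A_c=A_0/I.
\]
Note that $A_\lambda=\overline{I_\lambda A_\lambda}$. Fix a nonzero countable subgroup $\Gamma\subset\R$ containing all $\lambda$ with $A_\lambda\ne0$. When several systems are compared, we use the same $\Gamma$ for all of them. We say that $\sigma$ is \emph{periodic} if $\Gamma=\Z$.

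Let $P=\Gamma\cap[0,\infty)$, and let $\RR=\Z[P]$ be the monoid ring, with basis $t^\lambda$, $\lambda\in P$. For $f\in\RR$ we write $f(\beta)$ for the value of $f$ at $t^\lambda=e^{-\beta\lambda}$, and $f(\infty)$ for its constant term. Evaluation at $\beta=0$ and at $\beta=\infty$ makes $\Z$ into $\RR$-modules $\Z_0$ and $\Z_\infty=\RR/\mm$, where $\mm$ is spanned by the $t^\lambda$ with $\lambda>0$.

For $\Omega\subset\Gamma$, define a C$^*$-algebra
\[
W_\Omega=\overline{\operatorname{span}}\{A_{\nu-\mu}\otimes e_{\mu\nu}:\mu,\nu\in\Omega\}\subset A\otimes\K(\ell^2(\Gamma)),
\]
and write $W=W(A)=W_P$. It consists of the energy preserving observables of the system coupled to a reservoir with energy levels $P$. The shifts $\alpha_\lambda(a\otimes e_{\mu\nu})=a\otimes e_{\mu+\lambda,\nu+\lambda}$ define an action of $\Gamma$ on $W_\Gamma$, and for $\lambda\in P$ they restrict to endomorphisms of $W$ with $\alpha_\lambda(W)=W_{P+\lambda}$.

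\begin{definition}
The \emph{cooling module} of $(A,\sigma)$ is the $\Z/2$-graded $\RR$-module $M=M(A)=K_*(W)$, with $t^\lambda$ acting by $(\alpha_\lambda)_*$.
\end{definition}

The functor $A\mapsto W(A)$ is exact and commutes with inductive limits, since the same is true for each spectral subspace. So $M$ is continuous, and equivariant extensions give six-term exact sequences of $\RR$-modules. For a projection $p\in A_0$ we denote by $[p]\in M_0$ the class of $p\otimes e_{00}$.

\begin{lemma}\label{lem:ideals}
For $\Omega\subset P$, let $J_\Omega\subset W$ be the closed ideal generated by $W_\Omega$. Then the inclusion $W_\Omega\to J_\Omega$ induces an isomorphism in K-theory, and the $(\mu,\nu)$-entry of $J_\Omega$ is the closure of $\sum_{\kappa\in\Omega}A_{\kappa-\mu}A_{\nu-\kappa}$. In particular, $W/J_{P\setminus\{0\}}\cong A_c$.
\end{lemma}

\begin{proof}
The algebra $W_\Omega$ is a corner of $W$, hence a full corner of $J_\Omega$. The entries of $J_\Omega=\overline{WW_\Omega W}$ are found by matrix multiplication. For $\Omega=P\setminus\{0\}$ and $(\mu,\nu)\ne(0,0)$ we can take $\kappa=\mu$ or $\kappa=\nu$ and get all of $A_{\nu-\mu}$, while the $(0,0)$-entry is $I$.
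\end{proof}

\begin{theorem}\label{thm:fibres}
For every almost periodic system $(A,\sigma)$ we have:
\begin{enumerate}
\item $\Tor_p^\RR(M,\Z_\infty)=0$ for $p\ge2$, and there are natural exact sequences
\[
0\to M_i/\mm M_i\to K_i(A_c)\to\Tor_1^\RR(M_{i+1},\Z_\infty)\to0;
\]
\item there is a convergent spectral sequence $E^2_{pq}=\Tor_p^\RR(M_q,\Z_0)\Rightarrow K_{p+q}(A)$;
\item if $A$ is unital, every KMS$_\beta$-state $\phi$, $\beta\in\R$, defines an additive map $\phi_*\colon M_0\to\R$ such that $\phi_*([p])=\phi(p)$ and $\phi_*(fx)=f(\beta)\phi_*(x)$ for $f\in\RR$; for fixed $x$, the numbers $\phi_*(x)$ are bounded uniformly in $\beta\ge0$ and $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The ideal $\mm$ is the directed union of the free modules $t^\lambda\RR$, $\lambda>0$, so it is flat. Therefore the higher Tor groups vanish, and $\Tor_1^\RR(M,\Z_\infty)$ is the kernel of the multiplication map $\mm\otimes_\RR M\to M$. Similarly, $W_{P\setminus\{0\}}$ is the closure of the directed union of the algebras $\alpha_\lambda(W)$, $\lambda>0$. By Lemma~\ref{lem:ideals} we get
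\[
K_*(J_{P\setminus\{0\}})\cong\varinjlim_{\lambda}t^\lambda\RR\otimes_\RR M=\mm\otimes_\RR M,
\]
and the inclusion into $W$ induces the multiplication map. Now apply the six-term sequence of $0\to J_{P\setminus\{0\}}\to W\to A_c\to0$.

(2) The algebra $W_\Gamma$ is the closure of the union of the $\alpha_{-\lambda}(W)$, $\lambda\in P$, so $K_*(W_\Gamma)\cong M\otimes_\RR\Z[\Gamma]$. It is the standard model of $A\rtimes\hat\Gamma$ with its dual action, and $W_\Gamma\rtimes_\alpha\Gamma\cong A\otimes\K(\ell^2(\Gamma))$ by Takai duality. The group $\Gamma$ is torsion-free and satisfies the strong Baum--Connes conjecture~\cite{HK}. For such a group and any separable $\Gamma$-C$^*$-algebra $B$ there is a convergent spectral sequence $H_p(\Gamma;K_q(B))\Rightarrow K_{p+q}(B\rtimes\Gamma)$, see~\cite{Mey} or \cite[Theorem~3.3]{PY}. As $\Z[\Gamma]$ is a localization of $\RR$, we have $H_p(\Gamma;M_q\otimes_\RR\Z[\Gamma])\cong\Tor^\RR_p(M_q,\Z_0)$.

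(3) For $a\in A_{\nu-\mu}$ and $b\in A_{\mu-\nu}$ the KMS-condition reads $e^{-\beta\mu}\phi(ab)=e^{-\beta\nu}\phi(ba)$. Hence
\[
\sum_{\mu,\nu}a_{\mu\nu}\otimes e_{\mu\nu}\mapsto\sum_\mu e^{-\beta\mu}\phi(a_{\mu\mu})
\]
is a positive trace on the unital algebra $W_F$ for every finite $F\subset P$. These traces are compatible, so they define $\phi_*$ on $M_0=\varinjlim_F K_0(W_F)$, and $\alpha_\lambda$ scales them by $e^{-\beta\lambda}$. If $x$ is a difference of classes of projections in $\Mat_n(W_F)$ and $\beta\ge0$, then $|\phi_*(x)|\le n|F|$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:compact}
Let $X=\bigoplus_{\lambda\in P}X_\lambda$ be a countably generated Hilbert $B$-module with $X_0$ full, and let $A=\K(X)$ with the dynamics implemented by the grading. Then
\[
W=\bigoplus_{\kappa\in P}\K\Big(\bigoplus_{\mu\in P,\ \mu\le\kappa}X_{\kappa-\mu}\Big).
\]
Each summand is Morita equivalent to $B$, so $M\cong K_*(B)\otimes\RR$. A projection in $\K(X_\lambda)$ represents $t^\lambda$ times its class in $K_0(B)$. The case $X=X_0=B$ is that of a trivial dynamics.

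Consider now the CAR-algebra $\bigotimes_k\Mat_2(\C)$ with the quasi-free dynamics given by energies $\eps_k>0$. Adding the $k$th tensor factor acts on $M\cong\RR$ as multiplication by $1+t^{\eps_k}$. So the cooling module is the union of the modules $\prod_{k\le n}(1+t^{\eps_k})^{-1}\RR$, with fibres $\Z[1/2]$ at $\beta=0$ and $\Z$ at $\beta=\infty$.\ee
\end{example}

\begin{example}\label{ex:full}
If $\overline{A_\lambda^*A_\lambda}=A_0$ for all $\lambda\in P$, then $J_{\{0\}}=W$ by Lemma~\ref{lem:ideals}, so $M\cong K_*(A_0)$. For semi-saturated circle actions this is the $\Z[t]$-module used in \cite[Section~4.2]{LNY}.\ee
\end{example}

Pimsner's theorem has the following refinement.

\begin{proposition}\label{prop:Toeplitz}
Let $B$ be a separable C$^*$-algebra and $Y$ a countably generated C$^*$-correspondence over $B$, with compatible almost periodic dynamics. Assume that the spectral subspaces $Y_\lambda$ with $\lambda\ge0$ generate $Y$ as a right Hilbert module. Then the embedding $B\to\TT_Y$ induces an isomorphism $M(B)\cong M(\TT_Y)$. In particular, if the dynamics on $B$ is trivial, then $M(\TT_Y)\cong K_*(B)\otimes\RR$.
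\end{proposition}

\begin{proof}
The closed span $W(Y)$ of the spaces $Y_{\nu-\mu}\otimes e_{\mu\nu}$, $\mu,\nu\in P$, is a C$^*$-correspondence over $W(B)$. Denote the generators of $\TT_Y$ by $T_y$. The map $y\otimes e_{\mu\nu}\mapsto T_y\otimes e_{\mu\nu}$ and the embedding of $W(B)$ define a homomorphism $\TT_{W(Y)}\to W(\TT_Y)$. It is equivariant for the gauge actions, and $B$ meets the closed span of the products $T_yT_z^*$ trivially. So it is injective by the gauge-invariant uniqueness theorem \cite[Theorem~6.2]{Kat}.

By moving coefficients towards the middle, we see that $\TT_Y$ is densely spanned by the monomials
\[
w=T_{y_1}\cdots T_{y_n}\,b\,T_{z_m}^*\cdots T_{z_1}^*,
\]
where all factors are homogeneous and the $y_i$, $z_j$ have nonnegative degrees. Assume $w$ has degree $\nu-\mu$ with $\mu,\nu\in P$. Put $\mu_0=\mu$, $\mu_i=\mu_{i-1}+\deg y_i$, $\nu_0=\nu$ and $\nu_j=\nu_{j-1}+\deg z_j$. All these numbers lie in $P$, and $w\otimes e_{\mu\nu}$ is a product of the elements $T_{y_i}\otimes e_{\mu_{i-1}\mu_i}$, $b\otimes e_{\mu_n\nu_m}$ and $(T_{z_j}\otimes e_{\nu_{j-1}\nu_j})^*$. Thus $\TT_{W(Y)}\cong W(\TT_Y)$. Finally, the coefficient algebra of a Pimsner--Toeplitz algebra embeds into it by a K-theory isomorphism, see~\cite{Pim} and \cite[Proposition~8.2]{Kat}.
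\end{proof}

\begin{example}\label{ex:inverse}
Let $S$ be a countable inverse semigroup with zero, $N$ a scale on it in the sense of \cite[Section~5]{LNY}, and $A=C^*_r(S)$ with the dynamics $\sigma_s(v_g)=N(g)^{is}v_g$. Assume that $S$ has an idempotent pure partial homomorphism to a group satisfying the Baum--Connes conjecture with coefficients. Assume also that every class of equivalent nonzero idempotents contains an element $q$ such that $N(g)\ge1$ whenever $g^{-1}g=q$, and fix one such $q$ in each class. These assumptions hold for the inverse hulls of the $ax+b$ semigroups of rings of integers, see \cite[Example~5.9]{LNY}.

The triples $(g,\mu,\nu)$ with $g\ne0$, $\mu,\nu\in P$ and $\nu-\mu=\log N(g)$, together with $0$, form an inverse semigroup $\tilde S$. It acts on $\ell^2(S\setminus\{0\})\otimes\ell^2(P)$ by the operators $v_g\otimes e_{\mu\nu}$, which generate $W$. Right translation by $h^{-1}$ identifies the orbit of a basis vector $\delta_h\otimes\delta_\mu$ with the orbit of the idempotent $(hh^{-1},\mu,\mu)$ in the regular representation of $\tilde S$. Hence $W\cong C^*_r(\tilde S)$.

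The scale is trivial on the maximal subgroup $S_q$ at $q$. It follows that the idempotents $(q,\nu,\nu)$, $\nu\in P$, represent each class of nonzero idempotents of $\tilde S$ exactly once, and have maximal subgroups $S_q$. The semigroup $\tilde S$ inherits the partial homomorphism from $S$. By Li's theorem \cite[Theorem~1.1]{Li}, the embeddings of the reduced C$^*$-algebras of these subgroups identify the direct sum of their K-groups with $K_*(C^*_r(\tilde S))$. Therefore
\[
M\cong\Big(\bigoplus_qK_*(C^*_r(S_q))\Big)\otimes\RR.
\]
\ee
\end{example}

\section{K-theory at zero and infinite temperature}\label{sec:ends}

\subsection{Euler characteristic}
Denote by $O_0$ and $O_\infty$ the localizations of $\Q[P]$ at the kernels of the evaluations at $\beta=0$ and $\beta=\infty$. For an $\RR$-module $L$, let $\rk_\RR L$ be the dimension of $L$ over the common field of fractions of these rings, after extension of scalars. For a C$^*$-algebra $B$ with K-groups of finite rank, put $\chi(B)=\rk K_0(B)-\rk K_1(B)$.

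\begin{definition}
The system $(A,\sigma)$ is \emph{tame} if the modules $M\otimes_\RR O_0$ and $M\otimes_\RR O_\infty$ are finitely presented.
\end{definition}

\begin{theorem}\label{thm:Euler}
For every almost periodic system $(A,\sigma)$ we have:
\begin{enumerate}
\item if the system is tame, then $K_*(A)$ and $K_*(A_c)$ have finite rank and
\[
\chi(A)=\rk_\RR M_0-\rk_\RR M_1=\chi(A_c);
\]
\item if both localizations of $M$ are free of finite rank, then $K_*(A)\otimes\Q\cong K_*(A_c)\otimes\Q$;
\item if $M\cong G\otimes\RR$ for a graded abelian group $G$, then $K_*(A)\cong G\cong K_*(A_c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that every finitely presented module over $O_0$ or $O_\infty$ has a finite resolution by finitely generated free modules.

Each nonzero element of $\Q[P]$ is the product of a monomial $t^\lambda$ and an element with nonzero constant term. So $O_\infty$ is a valuation ring. Finitely generated submodules of free modules over such a ring are free, which gives the claim for $O_\infty$.

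The ring $O_0$ is the localization of $\Q[\Gamma]$ at the augmentation ideal. A presentation matrix over it has entries in the corresponding localization $O'$ of $\Q[\Gamma']$ for a finitely generated subgroup $\Gamma'$. The ring $O'$ is regular and local, and $O_0$ is flat over it because $\Q[\Gamma]$ is free over $\Q[\Gamma']$. So a finite free resolution over $O'$ gives one over $O_0$.

Now let the system be tame and $\beta\in\{0,\infty\}$. We have
\[
\Tor_p^\RR(M_q,\Z_\beta)\otimes\Q\cong\Tor_p^{O_\beta}(M_q\otimes_\RR O_\beta,\Q).
\]
Computing with a finite free resolution, we see that these spaces are finite dimensional and vanish for large $p$, and that the alternating sum of their dimensions is $\rk_\RR M_q$. The differentials in Theorem~\ref{thm:fibres}(2) change the parity of $p+q$, so they preserve the Euler characteristic. Together with Theorem~\ref{thm:fibres}(1) this proves~(1).

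In case (2) the groups $\Tor_p$ vanish rationally for $p>0$, so both $K_i(A)$ and $K_i(A_c)$ have rank $\rk_\RR M_i$. In case (3) we have $\Tor_p^\RR(G\otimes\RR,\Z_\beta)=\Tor_p^\Z(G,\Z)$, which is $G$ for $p=0$ and zero otherwise.
\end{proof}

Part (2) contains \cite[Theorem~4.3]{LNY}, by Example~\ref{ex:full}. It also covers the CAR-algebra, whose cooling module is not finitely generated. Part (3) applies to Proposition~\ref{prop:Toeplitz} with trivial dynamics on $B$ and to Example~\ref{ex:inverse}. The proof shows that $O_0$ and $O_\infty$ are coherent rings, so if two systems in an equivariant extension are tame, then so is the third.

\subsection{The range of the invariant}
We now show that Theorem~\ref{thm:Euler} cannot be improved, even for simple nuclear C$^*$-algebras.

\begin{theorem}\label{thm:range}
For every countable graded $\Z[t]$-module $G$ there is a unital Kirchberg algebra $A$ satisfying the UCT and a periodic dynamics on it such that $A_c\ne0$ and $M(A)\cong G$.
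\end{theorem}

\begin{proof}
Let $\theta$ be the action of $t$ on $G$. By the range and existence theorems for Kirchberg algebras \cite[Chapters~4 and~8]{Ror}, there is a unital UCT Kirchberg algebra $E$ with $K_{i+1}(E)=G_i$ and $[1]=0$, together with a unital endomorphism $\rho$ such that $\rho_*=-\theta$. As $[1]=0$, we can also fix a unital copy of $\OO_2$ in $E$.

Give $E$ the trivial dynamics, and $\Mat_2(E)$ the dynamics implemented by $e^{ish}$, where $h=\operatorname{diag}(0,1)$. By Example~\ref{ex:compact}, both systems have cooling module $K_*(E)[t]$. The equivariant embedding
\[
\psi\colon E\to\Mat_2(E),\qquad\psi(x)=\operatorname{diag}(\rho(x),x),
\]
induces the map $t-\theta$, with $\theta$ acting on the coefficients. This map is injective, and its cokernel is $K_*(E)$ with $t$ acting by $\theta$. Consider the unital C$^*$-algebra
\[
B=\{g\in C([0,1],\Mat_2(E)): g(0)\in1\otimes\OO_2,\ g(1)\in\psi(E)\}
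\]
with the pointwise dynamics. It is an extension of $\OO_2\oplus E$ by $C_0((0,1),\Mat_2(E))$, so it is nuclear and satisfies the UCT. Since $M(\OO_2)=0$ and the boundary map is $\pm(t-\theta)$ on $M(E)$, the six-term sequence gives $M(B)\cong G$.

It remains to make the algebra simple. Take a faithful unital representation $\pi$ of $C([0,1],\Mat_2(E))$ of infinite multiplicity on a separable Hilbert space $H$. Let $Y=H\otimes B$, with left action $\pi\otimes1$ and dynamics $e^{is\pi(h)}\otimes\sigma_s$. By Kumjian's theorem \cite[Proposition~2.1 and Theorem~3.1]{Kum}, the algebra $A=\TT_Y$ is a unital UCT Kirchberg algebra. The module $Y$ is generated by vectors $\xi\otimes1$ of degrees $0$ and $1$, so $M(A)\cong M(B)$ by Proposition~\ref{prop:Toeplitz}.

Finally, $A$ acts covariantly on $\bigoplus_{n\ge1}H^{\otimes n}$, in the representation induced from $\pi$ by the Fock module of $Y$. The Hamiltonian is nonnegative and kills $\ker\pi(h)\ne0$. So $A$ has a ground state, and $A_c\ne0$ by \cite[Proposition~2.2]{LNY}.
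\end{proof}

\begin{corollary}\label{cor:range}
For periodic dynamics on unital UCT Kirchberg algebras we have:
\begin{enumerate}
\item any two countable graded abelian groups $G$ and $G'$ occur as $K_*(A)$ and $K_*(A_c)$;
\item nonnegative integers $a_0,a_1,b_0,b_1$ occur as the ranks of $K_0(A)$, $K_1(A)$, $K_0(A_c)$, $K_1(A_c)$ for a tame system if and only if $a_0-a_1=b_0-b_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), realize the module $(G\otimes\Z[t,t^{-1}])\oplus(G'\otimes\Z[t,(1-t)^{-1}])$ and apply Theorem~\ref{thm:fibres}. In (2) the condition is necessary by Theorem~\ref{thm:Euler}. If it holds, put $a=\min(a_0,a_1)$, $b=\min(b_0,b_1)$ and $r_i=a_i-a=b_i-b$, and take
\[
M_0=\Z[t]^{r_0}\oplus(\Z[t]/(1-t))^a\oplus(\Z[t]/(t))^b,\qquad M_1=\Z[t]^{r_1}.\qedhere
\]
\end{proof}

\section{From equilibrium states to K-theory}\label{sec:analytic}

\subsection{Low temperature expansions}
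From now on $A$ is unital. Put $M^\infty=\bigcap_{\lambda\in P}t^\lambda M$.

\begin{definition}
The system $(A,\sigma)$ is \emph{gapped} if $I=\overline{\sum_{\lambda\ge\eps}I_\lambda}$ for some $\eps>0$. It is \emph{separated} if $M^\infty=0$.
\end{definition}

We can and will take $\eps\in P$. Periodic systems are gapped, with $\eps=1$. Separation is the integral form of the condition discussed before Lemma~4.4 in~\cite{LNY}, where it is proposed as a K-theoretic counterpart of faithfulness of the Fock representation.

\begin{lemma}\label{lem:gap}
For a gapped system there are exact sequences
\[
M_i\xrightarrow{\ t^\eps\ }M_i\to K_i(A_c)\otimes\RR/t^\eps\RR\to M_{i+1}\xrightarrow{\ t^\eps\ }M_{i+1},
\]
in which the second map is $\RR$-linear and reduces modulo $\mm$ to the map in Theorem~\ref{thm:fibres}(1).
\end{lemma}

\begin{proof}
Let $J=J_{P+\eps}$. By Lemma~\ref{lem:ideals} we have $K_*(J)\cong M$, and the inclusion into $W$ induces $t^\eps$. The ideal $J$ contains all entries with $\mu\ge\eps$ or $\nu\ge\eps$. For $\mu<\eps$ its $(\mu,\mu)$-entry is the closure of $\sum_{\lambda\ge\eps-\mu}I_\lambda$, which is $I$ by the gap condition. For $\mu<\nu<\eps$ we have $A_{\nu-\mu}=\overline{IA_{\nu-\mu}}$, so $J$ contains the whole $(\mu,\nu)$-entry and its adjoint. Thus
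\[
W/J\cong\bigoplus_{\mu\in P\cap[0,\eps)}A_c,
\]
and $\alpha_\lambda$ acts on this sum by the shift. The six-term sequence gives the result.
\end{proof}

For the rest of this section we assume:
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{the system is gapped,}\quad K_0(A_c)\cong\Z^r\ \text{with}\ 1\le r<\infty,\quad K_1(A_c)=0,\\
\text{and}\ e_1,\dots,e_r\in M_0\ \text{lift a basis of}\ K_0(A_c).
\end{gathered}
\end{equation}
The conditions on $K_*(A_c)$ hold if $A_c$ is nonzero and finite dimensional. By Lemma~\ref{lem:gap}, $t^\eps$ is surjective on $M_1$. So for separated systems $M_1=0$, and then the lifts $e_i$ exist automatically by Theorem~\ref{thm:fibres}(1). If the ground state is unique, that is, $A_c=\C$, we can always take $e_1=[1]$.

Let $\hat\RR=\varprojlim\RR/t^\lambda\RR$ be the ring of formal sums $\sum_{\lambda\in P}a_\lambda t^\lambda$ with $a_\lambda\in\Z$ and only finitely many nonzero terms below any given exponent. For $c\in\hat\RR$ we write $c^{<L}$ for the sum of the terms with $\lambda<L$.

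\begin{proposition}\label{prop:expansion}
There is a unique $\RR$-linear map $c=(c_1,\dots,c_r)\colon M_0\to\hat\RR^r$ such that
\[
x-\sum_ic_i(x)^{<L}e_i\in t^LM_0\quad\text{for all}\quad x\in M_0,\ L\in P.
\]
Its kernel is $M_0^\infty$. For all $x$ and $L$ there is a constant $C$ such that, for every $\beta\ge0$ and every KMS$_\beta$-state $\phi$,
\begin{equation}\label{eq:asymptotic}
\Big|\phi_*(x)-\sum_ic_i(x)^{<L}(\beta)\,\phi_*(e_i)\Big|\le Ce^{-\beta L}.
\end{equation}
\end{proposition}

\begin{proof}
The images of the $e_i$ in the free module $K_0(A_c)\otimes\RR/t^\eps\RR$ form a basis modulo $\mm$. Since every element of $\mm/t^\eps\RR$ is nilpotent, they form a basis. By Lemma~\ref{lem:gap} it follows that $M_0/t^\eps M_0$ is free over $\RR/t^\eps\RR$ with basis $(e_i)_i$. As $K_1(A_c)=0$, the same lemma shows that $t^\eps$ is injective on $M_0$, so $t^{n\eps}M_0/t^{(n+1)\eps}M_0\cong M_0/t^\eps M_0$.

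By induction, $M_0/t^{n\eps}M_0$ is free over $\RR/t^{n\eps}\RR$ with basis $(e_i)_i$ for every $n$. The same is then true with $n\eps$ replaced by any $L\in P$. Passing to the inverse limit we get $c$ and its kernel. Inequality~\eqref{eq:asymptotic} follows from Theorem~\ref{thm:fibres}(3).
\end{proof}

No growth condition was used here, so~\eqref{eq:asymptotic} applies also to KMS-states that are not induced from the crystal, such as those of the CAR-algebra.

\begin{definition}
A \emph{system of phases} is a family of KMS$_\beta$-states $\phi^1_\beta,\dots,\phi^r_\beta$, defined for all large $\beta$, such that the matrix $\Phi(\beta)=(\phi^j_{\beta*}(e_i))_{j,i}$ is invertible and $\Phi(\beta)^{-1}$ is bounded as $\beta\to\infty$.
\end{definition}

For $A_c=\C$ and $e_1=[1]$, any choice of KMS$_\beta$-states is a system of phases. Given a system of phases and $x\in M_0$, define $u(x;\beta)\in\R^r$ by
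\[
\phi^j_{\beta*}(x)=\sum_iu_i(x;\beta)\,\phi^j_{\beta*}(e_i),\qquad1\le j\le r.
\]
Thus $u$ expresses all expectation values through those of the $e_i$. For $A_c=\C$ and $e_1=[1]$ it is simply $\phi_{\beta*}(x)$. By~\eqref{eq:asymptotic},
\begin{equation}\label{eq:u}
u_i(x;\beta)=c_i(x)^{<L}(\beta)+O(e^{-\beta L})\quad\text{as}\quad\beta\to\infty,\quad\text{for every}\ L\in P.
\end{equation}
In particular, $M_0^\infty$ consists exactly of the classes whose expectation values in all the phases decay faster than any exponential.

\subsection{Bounded continuation}

\begin{theorem}\label{thm:bounded}
Assume~\eqref{eq:standing} and fix a system of phases. Suppose that for every $x\in M_0$ the function $u(x;\cdot)$ extends to a bounded holomorphic function on the half-plane $\re\beta>0$. Then
\[
M_0=\RR e_1\oplus\dots\oplus\RR e_r\oplus M_0^\infty,
\]
and each $\RR e_i$ is free. For a separated system such extensions exist if and only if $M$ is free with basis $e_1,\dots,e_r$, and in this case
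\[
K_*(A)\cong K_*(A_c).
\]
\end{theorem}

\begin{proof}
Fix $x$ and $i$. Write $u$ for the extension of $u_i(x;\cdot)$, and let $c_i(x)=\sum_\lambda a_\lambda t^\lambda$. We will show that only finitely many $a_\lambda$ are nonzero.

Take $L\in P$ and $\delta>0$, and put $g=c_i(x)^{<L}$. The function
\[
v(\beta)=e^{L\beta}\big(u(\beta)-g(\beta)\big)
\]
has exponential type on $\re\beta\ge\delta$. It is bounded on the line $\re\beta=\delta$, and by~\eqref{eq:u} also on the ray $[\delta,\infty)$. By the Phragm\'en--Lindel\"of principle for the two resulting quadrants, $v$ is bounded on $\re\beta\ge\delta$. Cauchy's theorem for a horizontal half-strip then gives
\[
\Big|\int_{\delta-iT}^{\delta+iT}e^{-\eta\beta}v(\beta)\,d\beta\Big|\le\frac{2\|v\|_\infty}{\eta}\quad\text{for all}\quad\eta,T>0.
\]
Apply this with $\eta=L-\lambda$ for the finitely many exponents $\lambda$ of $g$. It follows that $(u-g)\bar g$ has mean value zero along the line $\re\beta=\delta$. So $u\bar g$ has the same mean value as $|g|^2$, namely $\sum_{\lambda<L}a_\lambda^2e^{-2\lambda\delta}$. By the Cauchy--Schwarz inequality,
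\[
\sum_{\lambda<L}a_\lambda^2e^{-2\lambda\delta}\le\|u\|_\infty^2.
\]
Letting $\delta\to0$ and $L\to\infty$, we get $\sum_\lambda a_\lambda^2\le\|u\|^2_\infty$. Since the $a_\lambda$ are integers, $c_i(x)\in\RR$.

Thus $c$ maps $M_0$ into $\RR^r$ and sends the $e_i$ to the standard basis. As its kernel is $M_0^\infty$, this gives the decomposition of $M_0$. If the system is separated, then $M_1=0$, so $M$ is free and Theorem~\ref{thm:Euler}(3) applies. Conversely, if $x=\sum_if_ie_i$ with $f_i\in\RR$, then $u_i(x;\beta)=f_i(\beta)$ is bounded on the half-plane.
\end{proof}

For separated systems the isomorphism $K_0(A)\cong M_0\otimes_\RR\Z_0\to\Z^r$ is given by $x\mapsto u(x;0)$. So it is obtained by continuing the low temperature states to infinite temperature. It depends on the lifts $e_i$, as it must in view of \cite[Example~4.1]{LNY}.

\subsection{Periodic dynamics}
For periodic dynamics the expansions are power series in $t=e^{-\beta}$, and we can allow poles. We use the following theorem of P\'olya~\cite{Pol}, see also \cite[Chapter~5]{Ami}:

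\smallskip
\emph{A power series with integer coefficients that extends meromorphically to a simply connected domain strictly containing the open unit disc is rational.}
\smallskip

\noindent Such a domain has conformal radius greater than $1$. The meromorphic case follows from the holomorphic one, since adding finitely many points to a compact set does not change its transfinite diameter.

\begin{theorem}\label{thm:meromorphic}
Assume that $\sigma$ is periodic and~\eqref{eq:standing} holds, and fix a system of phases. Suppose that for all $x\in M_0$ and all $j$, the function $\phi^j_{\beta*}(x)$ of $t=e^{-\beta}$ extends meromorphically to the union of the open unit disc and a disc centred at $t=1$, with no pole at $t=1$. Then all the series $c_i(x)$ are rational, and the localizations of $M_0/M_0^\infty$ at $\beta=0$ and $\beta=\infty$ are free of rank $r$. If the system is separated, then it is tame and
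\[
K_*(A)\otimes\Q\cong K_*(A_c)\otimes\Q.
\]
\end{theorem}

\begin{proof}
The function $\det\Phi$ is not identically zero. Let $k$ be its order of vanishing at $t=1$. By Cramer's rule, $u_i(x;\cdot)$ is meromorphic on a domain of the stated form, with a pole of order at most $k$ at $t=1$. By~\eqref{eq:u} it has no pole at $t=0$, and its Taylor series there is $c_i(x)\in\Z[[t]]$. By P\'olya's theorem it is rational.

Hence $c$ identifies $M_0/M_0^\infty$ with a submodule of $\Q(t)^r$ that contains $\Z[t]^r$, and whose elements are regular at $t=0$ and have poles of order at most $k$ at $t=1$. Its localization at $\beta=\infty$ is therefore $O_\infty^r$. Its localization at $\beta=0$ lies between $O_0^r$ and $(1-t)^{-k}O_0^r$, so it is free of rank $r$ over the discrete valuation ring $O_0$. In the separated case $M_1=0$, and Theorem~\ref{thm:Euler}(2) applies.
\end{proof}

The gauge action on the CAR-algebra illustrates the difference between the two theorems. There $M=\Z[t,(1+t)^{-1}]$, and the expectation values have a pole at $t=-1$. Accordingly, the groups $K_0(A)=\Z[1/2]$ and $K_0(A_c)=\Z$ are isomorphic only rationally.

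When the partition functions converge at all positive temperatures, no assumption on complex temperatures away from $\beta=0$ is needed. Recall from \cite[Section~3]{LNY} the Fock module $\bigoplus_{\lambda\ge0}X_\lambda$, where $X_\lambda=A_\lambda/\overline{A_\lambda I}$. A finite positive trace $\tau$ on $A_c$ induces traces $\Tr_\tau^{X_\lambda}$ and dimensions $\dim_\tau X_\lambda=\Tr^{X_\lambda}_\tau(1)$. If the \emph{partition function}
\[
Z_\tau(\beta)=\sum_\lambda e^{-\beta\lambda}\dim_\tau X_\lambda
\]
is finite and $\tau\ne0$, we get a KMS$_\beta$-state, the \emph{Gibbs state} of $\tau$, given on $A_0$ by
\begin{equation}\label{eq:Gibbs}
\phi_{\tau,\beta}(a)=Z_\tau(\beta)^{-1}\sum_\lambda e^{-\beta\lambda}\Tr_\tau^{X_\lambda}(a).
\end{equation}

\begin{corollary}\label{cor:dichotomy}
Let $(A,\sigma)$ be periodic and separated, with $A_c$ nonzero and finite dimensional. Assume that $Z_\tau(\beta)<\infty$ for all $\beta>0$ and all tracial states $\tau$ on $A_c$.
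\begin{enumerate}
\item If the functions $\beta\mapsto(\phi_{\tau,\beta})_*(x)$ are analytic at $\beta=0$ for all $x\in M_0$ and all extremal $\tau$, then $K_*(A)\otimes\Q\cong K_*(A_c)\otimes\Q$.
\item If $A_c=\C$, then exactly one of the following holds. Either all these functions are rational in $e^{-\beta}$, the system is tame and $K_*(A)\otimes\Q\cong K_*(\C)\otimes\Q$; or one of them has the line $\re\beta=0$ as a natural boundary, and the system is not tame.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\beta\to\infty$, the functional $(\phi_{\tau,\beta})_*$ converges to the composition of $M_0\to K_0(A_c)$ with $\tau_*$. So the Gibbs states of the extremal traces form a system of phases. Since $|\Tr^{X_\lambda}_\tau(a)|\le\|a\|\dim_\tau X_\lambda$, both series in~\eqref{eq:Gibbs} converge for $|t|<1$. Hence $(\phi_{\tau,\beta})_*(x)$ is meromorphic on the unit disc, and (1) follows from Theorem~\ref{thm:meromorphic}.

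In (2) take $e_1=[1]$, so that the function attached to $x$ has Taylor series $c_1(x)\in\Z[[t]]$. By P\'olya's theorem it is either rational or has the unit circle as a natural boundary. It is bounded on $(0,1)$ by Theorem~\ref{thm:fibres}(3), so if it is rational, it has no pole at $t=1$. Thus if all the functions are rational, Theorem~\ref{thm:meromorphic} applies.

Otherwise some $c_1(x)$ is linearly independent of $1$ over $\Q(t)$, so $\rk_\RR M_0\ge2$. But $M_0$ is torsion-free over $\Z[t]$ and $M_0/tM_0\cong\Z$. If $M_0\otimes_\RR O_\infty$ were finitely presented, it would be free of rank one.
\end{proof}

\begin{example}
In \cite[Example~4.6]{LNY} the algebra $A_0$ is $C(Y)$, where $Y$ is obtained by attaching $\Z_+$, as a dense set, to a minimal Cantor system. The crystal is $\C$ and $\dim X_n=1$ for all $n$. By Example~\ref{ex:full}, $M=C(Y;\Z)$. The submodule $t^nM$ consists of the functions vanishing at $0,\dots,n-1$, so the system is separated. The Gibbs state takes the value $(1-t)\sum_{n\ge0}x(n)t^n$ on $x\in M$. For the interval exchanges considered there $K_0(A)$ has rank greater than one, so by Corollary~\ref{cor:dichotomy} one of these functions has a natural boundary. The crystal loses the K-theory of $A$ because of a singularity at infinite temperature.\ee
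\end{example}

\begin{remark}\label{rem:invisible}
Separation cannot be dropped. Let $A'=\OO_\infty\otimes C(\T)$ with the rotation dynamics. Its crystal is zero, and it has no KMS-states because $A'_0=\OO_\infty$ has no traces. So $A$ and $A\oplus A'$ have the same crystal and the same equilibrium states at all temperatures, while their K-groups differ by $\Z$ in each degree.
\end{remark}

\section{From K-theory to phase transitions}\label{sec:transitions}

In this section $(A,\sigma)$ is any unital almost periodic system. A vector in a representation of $A$ is a \emph{vacuum vector} if it is killed by $A_\lambda^*$ for all $\lambda>0$. By \cite[Proposition~3.11 and Theorem~3.13]{LNY}, every KMS$_\beta$-state is a sum of two positive KMS$_\beta$-functionals. The first is zero or a multiple of the Gibbs state of a unique tracial state on $A_c$. The second is of \emph{infinite type}, meaning that its GNS-representation has no nonzero vacuum vectors.

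We say that \emph{the vacuum is isolated} if the ideal $I$ is unital. Its unit is then $1-q$ for a central projection $q\in A_0$, and $qA_0\cong A_c$. This holds, for example, for the Toeplitz algebra of a finite graph.

\begin{theorem}\label{thm:transitions}
Assume that $M_0\otimes\Q$ is finitely generated over $\Q[P]$. Then there is $f\in\Q[P]$ with $f(\infty)=1$, whose set $\Sigma$ of real zeros is therefore finite, such that:
\begin{enumerate}
\item for $\beta\notin\Sigma$, the functionals $\phi_*$ defined by the KMS$_\beta$-states span a space of dimension at most $\rk K_0(A_c)$.
\end{enumerate}
If the vacuum is isolated, we can choose $f$ so that in addition:
\begin{enumerate}
\setcounter{enumi}{1}
\item for $\beta\notin\Sigma$, the map $\tau\mapsto\phi_{\tau,\beta}$ is a bijection from the set $T_\beta$ of tracial states on $A_c$ with $Z_\tau(\beta)<\infty$ onto the set of all KMS$_\beta$-states on $A$;
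\item for every tracial state $\tau$ on $A_c$, the series $Z_\tau$ converges for large $\beta$ and $fZ_\tau$ is an exponential polynomial;
\item the set $T_\beta$ is constant on each component of $\R\setminus\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $e_1,\dots,e_d\in M_0$ whose images form a basis of $(M_0/\mm M_0)\otimes\Q$. By Theorem~\ref{thm:fibres}(1) we have $d\le\rk K_0(A_c)$. If the vacuum is isolated, the embedding $A_c\cong qA_0\otimes e_{00}\subset W$ splits the map $M_0\to K_0(A_c)$. In this case we take the $e_i$ to be images of classes $\bar e_i\in K_0(A_c)$ under this splitting.

The quotient $V$ of $M_0\otimes\Q$ by $\sum_i\Q[P]e_i$ is finitely generated and satisfies $\mm V=V$. By Nakayama's lemma it is annihilated by an element $f$ with $f(\infty)=1$. A nonzero real exponential polynomial has finitely many real zeros. If $f(\beta)\ne0$, then by Theorem~\ref{thm:fibres}(3) the functional $\phi_*$ is determined linearly by the numbers $\phi_*(e_i)$. This proves~(1).

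Assume now that the vacuum is isolated. Write $f\cdot[1]=\sum_ig_ie_i$ with $g_i\in\Q[P]$. For every KMS$_\beta$-state $\phi$ we get
\begin{equation}\label{eq:denominator}
f(\beta)=\sum_ig_i(\beta)\,\phi_*(e_i).
\end{equation}
For $\lambda>0$ we have $qA_\lambda=0$, because $A_\lambda=\overline{I_\lambda A_\lambda}$. So the range of $q$ in any representation consists of vacuum vectors. If $\phi$ is of infinite type, it therefore vanishes on $qA_0$. Then $\phi_*(e_i)=0$ for all $i$, and $f(\beta)=0$ by~\eqref{eq:denominator}. Together with the decomposition recalled above, this proves~(2).

The linear span of the spaces $A_\lambda A_\lambda^*$, $\lambda>0$, is a dense ideal in the unital C$^*$-algebra $I$, so it contains the unit. Write $1-q=\sum_{k=1}^na_kb_k^*$ with $a_k,b_k\in A_{\lambda_k}$ and $\lambda_k>0$. Then
\[
X_\mu=\sum_ka_kX_{\mu-\lambda_k}\quad\text{for}\quad\mu>0.
\]
Since $X_0=A_c$ and $X_\mu=0$ for $\mu<0$, induction shows that $X_\mu$ is generated by the images of the words $a_{k_1}\cdots a_{k_m}$ of degree $\mu$. The $\tau$-dimension of a Hilbert module does not exceed the number of its generators \cite[Lemma~3.12]{LNY}. Hence $Z_\tau$ is a Dirichlet series with a locally finite set of exponents, and
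\[
Z_\tau(\beta)\le\Big(1-\sum_ke^{-\beta\lambda_k}\Big)^{-1}\quad\text{for large}\ \beta.
\]
The projection $q$ acts on the Fock module as the projection onto $X_0$. So~\eqref{eq:Gibbs} gives $(\phi_{\tau,\beta})_*(e_i)=Z_\tau(\beta)^{-1}\tau_*(\bar e_i)$, and~\eqref{eq:denominator} becomes
\[
f(\beta)Z_\tau(\beta)=\sum_ig_i(\beta)\,\tau_*(\bar e_i).
\]
This proves (3).

The coefficients of $Z_\tau$ are nonnegative. By Landau's theorem \cite[Theorem~10]{HR}, its abscissa of convergence is either $-\infty$ or a singular point of $Z_\tau$. By (3), such a point is a zero of $f$. This proves~(4).
\end{proof}

If $A_0$ has real rank zero, then KMS-states are determined by their values on projections in $A_0$. Part (1) then gives a phase rule: outside finitely many temperatures there are at most $\rk K_0(A_c)$ extremal KMS$_\beta$-states.

For periodic dynamics $f$ is a polynomial in $e^{-\beta}$ with rational coefficients, so the critical inverse temperatures in Theorem~\ref{thm:transitions} are logarithms of algebraic numbers. In contrast, for a general periodic dynamics the set of $\beta$ admitting a KMS$_\beta$-state can be an arbitrary closed subset of $\R$~\cite{BEH}. Isolation of the vacuum is also needed in (2). The Toeplitz algebra of $\Z\rtimes\Z^\times$ has a finitely generated cooling module by Example~\ref{ex:inverse}, but it has KMS$_\beta$-states not induced from the crystal for all $\beta\in[1,2]$, see~\cite{CDL}.

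\end{document}
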